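# Annealing below the threshold energy with isotropic oscillatory strain in a model glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclic shear anneals a glass down to a threshold energy. Simulations that combine the $XY$, $YZ$ and $XZ$ planes anneal more deeply at a given amplitude, most deeply when the plane is chosen at random, but appear to stop at the same threshold. We determine the optimal protocol in an interacting mean-field model that can be solved for any strain history. The threshold turns out to depend on the protocol. The usual threshold bounds every unidirectional history, and a strictly lower energy bounds every history in the three coordinate planes, whatever its order and amplitudes. Cycling along all five independent shear directions goes strictly below both, and reaches an energy that no strain history can improve on. A protocol of period $P$ stays above this floor by an amount of order $1/P$ at least. An explicit aperiodic protocol comes within order $(\ln N)^2/N$ of it in $N$ cycles, which is optimal up to the logarithms. The shift of the threshold is of second order in the anisotropy of the local yield surface, which offers a reason why it has gone unnoticed. All results are analytical and concern the model.

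## I. Introduction

The properties of a glass depend on how deep it lies in its energy landscape. Oscillatory athermal quasistatic shear lowers its energy without thermal activation. A poorly annealed sample settles into states whose energy decreases with the strain amplitude, and reaches a threshold energy at the yield point [1–3]. This threshold is commonly regarded as the limit of athermal mechanical annealing.

Alternating the shear plane was first tried at finite temperature [4, 5]. Krishnan, Ramola and Karmakar [6] studied it in athermal simulations, writing R, B and G for cycles in the $XY$, $YZ$ and $XZ$ planes. They found that an orthogonal cycle restarts the relaxation of a trained sample, and that a random sequence of R, B and G anneals better than the periodic sequences they tested. The threshold energies of R and R-B-G appeared to coincide. They left open the question of the best aperiodic protocol.

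The existing theories of the threshold treat strain as a scalar. Sastry [7] and Mungan and Sastry [8] described a block that jumps between mesostates until it finds one that withstands the drive. Parley, Sastry and Sollich [9] and Sarkar *et al.* [10] added mechanical noise and obtained a sharp yielding transition, and a spatially resolved model is studied in Ref. [11]. Local instabilities, however, are strongly directional. They lie along nearly straight lines in strain space [12], and local yield surfaces are made of discrete weak planes [13].

In this paper we combine these ingredients and optimize over all strain histories. Section II defines the model and gives its steady states. Section III derives the hierarchy of compaction at fixed amplitude. Section IV contains the main result, a strict hierarchy of threshold energies, together with a protocol that attains the lowest possible one. Section V compares periodic and aperiodic protocols. The longer derivations are in the Appendices.

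## II. Annealing effects of cyclic strain in a mesostate model

Small volume-preserving strains form a five-dimensional space. We normalize it by $|\epsilon|^2=2\,\mathrm{tr}\,\epsilon^2$, so that a simple shear $\gamma$ has length $\gamma$. The $XY$ shear spans a line $V_1$, and the three coordinate shears span a subspace $V_3$. No combination of them produces the stretches $\mathrm{diag}(1,-1,0)$ or $\mathrm{diag}(1,1,-2)$.

A *cycle* is any closed path starting at zero strain. A *straight cycle* is the path $0\to\gamma e\to-\gamma e\to0$, with $|e|=1$.

The sample consists of $\mathcal N\to\infty$ blocks. As in Refs. [7, 8, 10], a block of depth $r\in(0,1)$ has stroboscopic energy $-r^2$ and strain threshold $r$. We also give it $m\ge1$ weak directions, which are unit vectors $n_1,\dots,n_m$ in strain space. The state $s=(r,n_1,\dots,n_m)$ is elastic while $|n_j\cdot\epsilon|<r$ for all $j$. A cycle *sweeps* the state if it violates this condition. Each cycle has two steps.

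1. All swept blocks become fluid.
2. Fluid blocks solidify one at a time into fresh states, with depth drawn from a density $g(r)$ and independent, uniformly distributed directions. Each such event fluidizes each solid block with probability $\kappa(r)/\mathcal N$. This continues until no fluid block remains.

The loss of memory in step 2 follows Refs. [7, 8], and the noise proportional to plastic activity follows Refs. [9, 10]. We take $g$ bounded, continuous and positive on $(0,1)$. We take $\kappa$ continuous and nonincreasing, with $0<\kappa_-\le\kappa\le\kappa_+<1$.

Let $S$ be the accumulated number of events per block. During step 2 the density of solid blocks obeys $\partial_S\rho=g-\kappa\rho$. Define the capacity $q=g/\kappa$, the filling $\phi=\rho/q$, and the measure $dQ=q(r)\,dr\,d\sigma$, where $\sigma$ is the uniform probability measure on the directions. Then

$$
\phi_N=1-(1-\chi_N\phi_{N-1})\,e^{-\kappa\Delta_N},\qquad \int\phi_N\,dQ=1,\qquad E_N=-\int r^2\phi_N\,dQ. \tag{1}
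$$

Here $\chi_N(s)$ is 0 if cycle $N$ sweeps $s$ and 1 otherwise. The normalization fixes $\Delta_N=S_N-S_{N-1}$, which is finite because the solid fraction grows at a rate of at least $1-\kappa_+$.

Unless stated otherwise the sample starts in the quenched state $\rho_0=g$, that is, $\phi_0=\kappa$. Equation (1) preserves $0\le\phi\le1$, and its solution is

$$
\phi_N(s)=
\begin{cases}
\phi^{S_N}\equiv1-(1-\phi_0)e^{-\kappa S_N}, & s\text{ never swept},\\[2pt]
1-e^{-\kappa(S_N-S_{j-1})}, & s\text{ last swept in cycle }j.
\end{cases} \tag{2}
$$

Suppose that the states in a set $A$ are never swept, and that almost all others are swept infinitely often. Appendix A shows that, for any $\phi_0\le1$, there are three cases.

- If $Q(A)>1$, the activity dies out and $\phi_N\to\phi^{S^*}\mathbf 1_A$, where $S^*$ solves $\int_A\phi^{S^*}dQ=1$.
- If $Q(A)=1$, then $\phi_N\to\mathbf 1_A$, whatever the initial state.
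- If $Q(A)<1$, the activity never stops and the sample has yielded.

The model therefore has a sharp yield point, $Q(A)=1$, and a threshold energy $-\int_Ar^2dQ$.

## III. Hierarchical compaction at fixed amplitude

Consider straight cycles of amplitude $\gamma$ along a set of directions $D$, each of which is revisited, or approached arbitrarily closely, infinitely often. The stable set is

$$
A=\{r>h\},\qquad h=\gamma U,\qquad U=\max_j\,\sup_{e\in D}|n_j\cdot e|.
$$

Write $\mathrm{Prob}(U<u)=F_D(u)^m$, with $F_D=1$ for $u\ge1$. The projection of a uniform unit vector in five dimensions onto $V_3$ is uniform in the unit ball. This gives $F_D$ for the four protocols we compare.

| Label | Directions | $F_D(u)$ for $u<1$ |
|---|---|---|
| R | $XY$ | $(3u-u^3)/2$ |
| RBG | $XY,YZ,XZ$, periodic or random | fraction of the unit ball inside $[-u,u]^3$ |
| 3 | all directions in $V_3$ | $u^3$ |
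| 5 (isotropic) | all directions | $0$ |

The isotropic protocol can be realized by drawing each $e$ uniformly at random. Its stable set is $\{r>\gamma\}$. It yields at the amplitude $\gamma_5$ defined by $\int_{\gamma_5}^1q\,dr=1$.

For $0<\gamma<\gamma_5$ the steady-state energies satisfy

$$
E^{\rm SS}_{\rm R}(\gamma)>E^{\rm SS}_{\rm RBG}(\gamma)>E^{\rm SS}_{5}(\gamma). \tag{3}
$$

The first inequality is proved in Appendix B. The second is a special case of a stronger fact: no history with $|\epsilon|\le\gamma$ goes below $E_5^{\rm SS}(\gamma)$.

Indeed, such a history never sweeps a state with $r>\gamma$, so these states have filling $\phi^{S_N}$. Their total weight is at most one, so $S_N$ cannot exceed the isotropic value $S^*$. Every depth $r>\gamma$ is thus occupied no more than in the isotropic steady state, and the missing weight lies at $r<\gamma$. For RBG this weight is positive.

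Adding directions to a trained sample shrinks $A$. The states that remain in $A$ have never been swept, so the sample ends exactly where the larger set of directions would have taken it from the start. Applying R, then RBG, then the isotropic protocol therefore descends the staircase (3). The first step corresponds to the renewed compaction seen in Ref. [6]. The second lies beyond the protocols used there.

## IV. Annealing phase diagram and the hierarchy of thresholds

An advantage at fixed amplitude need not survive when the amplitude is optimized, because more directions also cause earlier yielding. The yield amplitude $\gamma_D$ and threshold energy $E_D$ are given by

$$
\int_0^1 q\,F_D(r/\gamma_D)^m\,dr=1,\qquad E_D=-\int_0^1r^2q\,F_D(r/\gamma_D)^m\,dr. \tag{4}
$$

The first equation has a unique solution, since its left side decreases continuously from $\int q\,dr>1$ to zero as the amplitude grows.

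**Main result.** For every $g$, $\kappa$ and $m$ as above,

$$
\boxed{E_{\rm R}>E_{\rm RBG}\ge E_3>E_5.} \tag{5}
$$

Moreover, at every cycle $N$,

$$
E_N\ge
\begin{cases}
E_{\rm R} & \text{for every history in }V_1,\\
E_3 & \text{for every history in }V_3,\\
E_5 & \text{for every history.}
\end{cases} \tag{6}
$$

The histories in (6) may use curved paths, random choices, feedback, and arbitrary varying amplitudes, including amplitudes above yield. Each bound is attained as $N\to\infty$ by the corresponding protocol at its yield amplitude.

Attainment is the case $Q(A)=1$ of Sec. II. For the last bound in (6), both $\phi$ and $\mathbf 1_{r>\gamma_5}$ have unit weight, so

$$
E-E_5=\int_{r<\gamma_5}(\gamma_5^2-r^2)\,\phi\,dQ+\int_{r>\gamma_5}(r^2-\gamma_5^2)(1-\phi)\,dQ. \tag{7}
$$

Both terms are nonnegative. This is the bathtub principle [14] applied to the constraint $\phi\le1$. The threshold state of protocol 3 has weight at $r<\gamma_5$, so $E_3>E_5$.

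The first two bounds in (6) are proved in Appendix C, and the second of them gives $E_{\rm RBG}\ge E_3$. Appendix B proves $E_{\rm R}>E_{\rm RBG}$.

The mechanism is simple. Mechanical noise limits how many blocks each state can hold. A drive confined to a subspace cannot distinguish a deep block from a shallow one whose weak directions point out of that subspace. Such shallow blocks take up weight in the threshold state, and only the isotropic drive removes all of them.

The case $Q(A)=1$ holds for any $\phi_0\le1$. Hence a sample already trained to $E_{\rm R}$ or $E_{\rm RBG}$ is carried down to $E_5$ by isotropic cycling at the *smaller* amplitude $\gamma_5$.

As an example, take $m=1$, $\kappa=2/5$ and $g=2r$, so that $q=5r$ and the quenched energy is $-1/2$. For R, Eq. (4) gives $5x-x^3=2$ with $x=1/\gamma_{\rm R}<1$, and $E_{\rm R}=-3x/2+5x^3/14$. The other two cases are elementary.

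| Histories allowed | Yield amplitude | Lowest energy | Energy released |
|---|---|---|---|
| One plane | $1+\sqrt2$ | $-0.596$ | $0.096$ |
| Three coordinate planes | $1$ | $-5/7$ | $0.214$ |
| All | $\sqrt{3/5}$ | $-4/5$ | $0.300$ |

Here the isotropic protocol releases 40% more energy than the best possible three-plane history.

The differences are much smaller when a block has many weak directions, so that its yield surface is nearly round. Equation (4) can be rewritten as

$$
\Big\langle\int_{\gamma_5}^{h}q\,dr\Big\rangle=0,\qquad E_D-E_5=\Big\langle\int_{\gamma_5}^{h}(r^2-\gamma_5^2)\,q\,dr\Big\rangle, \tag{8}
$$

where $h=\gamma_DU$, the average is over directions, and $q=0$ for $r>1$.

Let $k=1$ for R and $k=3$ for RBG. For small $t$ we have $1-F_D(1-t)\simeq3kt^2/2$. At large $m$, therefore, $\mathrm{Prob}(1-U>t)\simeq e^{-3kmt^2/2}$, with tails bounded by $e^{-mt^2}$. This gives $\langle1-U\rangle\simeq\sqrt{\pi/(6km)}$ and $\mathrm{Var}\,U\simeq(4-\pi)/(6km)$.

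The first equation in (8) sets $\langle h\rangle=\gamma_5+o(m^{-1/2})$. The second then equals $\gamma_5q(\gamma_5)\,\mathrm{Var}\,h$ to leading order. Thus

$$
\frac{\gamma_D}{\gamma_5}-1\simeq\sqrt{\frac{\pi}{6km}},\qquad E_D-E_5\simeq\frac{4-\pi}{6km}\,\gamma_5^3\,q(\gamma_5). \tag{9}
$$

At fixed $\gamma<\gamma_5$, the protocol acts to first order like the isotropic one at amplitude $\gamma\langle U\rangle$. The energy differences in (3) are therefore of order $m^{-1/2}$, while those between thresholds are only of order $m^{-1}$.

This matches three observations of Ref. [6]: multidirectional shear anneals visibly better at fixed amplitude, begins to rejuvenate at a lower amplitude, and has an apparently unchanged threshold. In the model the last of these is an approximation.

## V. Periodic and aperiodic protocols

We now ask how fast the floor can be approached with straight cycles. Below, $c$ and $C$ denote positive constants that depend only on $g$, $\kappa$ and $m$.

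Any history of straight cycles with arbitrary amplitudes along at most $P$ distinct directions satisfies

$$
E_N-E_5\ge c/P\qquad\text{for all }N. \tag{10}
$$

No periodic sequence of straight cycles can therefore reach the floor. The order $1/P$ is sharp. For $P$ well-spread directions, $U\ge1-CP^{-1/2}$, and Eq. (8) gives a threshold within $C/P$ of $E_5$.

Since $N$ cycles use at most $N$ directions, Eq. (10) also shows that no sequence closes the gap faster than $c/N$. This limit can be met up to logarithms. Take the directions from a Halton sequence [15] mapped onto the sphere, and drive slightly *above* yield, at

$$
\gamma=\gamma_5+B\sqrt{\ln N/N},
$$

with $B$ a sufficiently large constant. Then, for large $N$,

$$
\min_{n\le N}E_n-E_5\le C\,\frac{(\ln N)^2}{N}. \tag{11}
$$

The excess amplitude sustains enough activity to fill the deep states, and its cost in energy is essentially quadratic. Equations (10) and (11) are proved in Appendix D. They answer, within the model, the question of the best aperiodic protocol.

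## VI. Conclusion and Discussion

We have found the lowest energy that cyclic strain can reach in an interacting mesostate model, a protocol that attains it, and the optimal rate of approach up to logarithms. The protocol goes strictly below the unidirectional threshold and below every three-plane protocol, including the random one of Ref. [6].

These are statements about a mean-field model, and we have not tested them on particle systems. The model neglects shear bands, residual elastic energy and nonlinear strain, and we do not derive the logarithmic transient reported in Ref. [6]. Its absorbing states are elastic, so periodic and random orderings of R, B and G reach the same steady state, whereas Ref. [6] finds an advantage for the random ordering.

Appendix E treats two variants. The first admits reversible plasticity, so that the ordering can matter. Random isotropic driving remains optimal there, and stays a finite distance below every three-plane history. The second uses the diffusive noise of Ref. [10], and the isotropic threshold is again the lowest.

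The prediction can be tested directly. One should train a glass to its R-B-G threshold, and then apply volume-preserving cycles along random directions among all five, at the yield amplitude of that protocol. The model predicts a further drop in energy. For nearly round local yield surfaces, Eq. (9) makes this drop half of $E_{\rm R}-E_{\rm RBG}$.

## Appendix A: Steady states

We use the accumulated activity as a clock, as in the final-size calculation for epidemics [16]. Let $M(S)=\int_A\phi^SdQ$. This function is nondecreasing and tends to $Q(A)$. By Eq. (2) and the normalization, $M(S_N)\le1$. The sequence $S_N$ is nondecreasing, so there are two alternatives.

*(i) $S_N\to S_\infty<\infty$.* Almost every state outside $A$ is swept at arbitrarily late cycles, so its filling tends to zero by Eq. (2). Dominated convergence gives $\phi_N\to\phi^{S_\infty}\mathbf 1_A$ in $L^1(Q)$, and $M(S_\infty)=1$. This requires $Q(A)\ge1$.

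*(ii) $S_N\to\infty$.* Then $\phi_N\to1$ on $A$, which requires $Q(A)\le1$.

If $Q(A)>1$, only (i) is possible. In that case $\phi_0<1$ on part of $A$, so $M$ is strictly increasing and $S^*$ is unique. If $Q(A)<1$, only (ii) is possible. If $Q(A)=1$, either alternative gives $\phi_N\to\mathbf 1_A$.

## Appendix B: Unidirectional and three-plane protocols

$F_{\rm R}(u)$ and $F_{\rm RBG}(u)$ are the fractions of the unit ball inside a slab and a cube of half-width $u$. Let $\Sigma(u)$ be the corresponding fraction of the unit sphere. Differentiating the volume under dilation gives

$$
uF'(u)=3\,[F(u)-\Sigma(u)]. \tag{B1}
$$

For the slab, $\Sigma_{\rm R}=u$. We claim that, for $0<u<1$,

$$
\frac{\Sigma_{\rm RBG}}{F_{\rm RBG}}<\frac{\Sigma_{\rm R}}{F_{\rm R}}=\frac{2}{3-u^2},\qquad F_{\rm RBG}(u)>F_{\rm R}\big(\Sigma_{\rm RBG}(u)\big). \tag{B2}
$$

The second inequality is a case of the extremal property of slabs under dilation, reviewed in Ref. [17]. We check both directly.

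- For $u\le1/\sqrt3$, $\Sigma_{\rm RBG}=0$ and both are immediate.
- For $u\ge1/\sqrt2$, the six excluded caps are disjoint, so $\Sigma_{\rm RBG}=3u-2$ and $F_{\rm RBG}=3F_{\rm R}-2$. The first inequality reduces to $F_{\rm R}>u$. With $t=1-u$, the second reduces to $3(3t^2-t^3)<27t^2-27t^3$, which holds for $t<3/4$.
- In between, monotonicity gives $\Sigma_{\rm RBG}\le3/\sqrt2-2<0.13$ and $F_{\rm RBG}\ge2/(\sqrt3\pi)>0.36$. Both inequalities follow, since $0.13/0.36<2/3$ and $F_{\rm R}(0.13)<0.2$.

*Fixed amplitude.* The final density of depths is $q\,\phi^{S^*}F_D(r/\gamma)^m$. By (B1) and (B2), the ratio $F_{\rm RBG}/F_{\rm R}$ increases on $(0,1)$. RBG has the smaller stable set and hence the larger $S^*$. For $\phi_0=\kappa$,

$$
\partial_S\ln\phi^S=\frac{1-\kappa}{1+\int_0^Se^{\kappa a}\,da},
$$

which is nondecreasing in $r$. The ratio of the RBG density to the R density is therefore nondecreasing and nonconstant in $r$. Both densities are normalized, so RBG has the larger mean of $r^2$.

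*Thresholds.* Let $G(r)=F_{\rm RBG}(r/\gamma_{\rm RBG})-F_{\rm R}(r/\gamma_{\rm R})$. It is negative at small $r$, where the first term is cubic and the second linear. Since $F_{\rm RBG}<F_{\rm R}$ on $(0,1)$, we have $\gamma_{\rm RBG}<\gamma_{\rm R}$, so $G\ge0$ for $r\ge\gamma_{\rm RBG}$.

At any zero in $(0,\gamma_{\rm RBG})$ we have $F_{\rm RBG}(u)=F_{\rm R}(v)$, where $u$ and $v$ are the two arguments. Then (B2) gives $v>\Sigma_{\rm RBG}(u)$, and (B1) gives $rG'=3[v-\Sigma_{\rm RBG}(u)]>0$. Thus $G$ changes sign exactly once, at some $r_\times$. Using the normalization in (4),

$$
E_{\rm R}-E_{\rm RBG}=\int_0^1(r^2-r_\times^2)\left[F_{\rm RBG}(r/\gamma_{\rm RBG})^m-F_{\rm R}(r/\gamma_{\rm R})^m\right]q\,dr>0.
$$

## Appendix C: Energy floors for histories in a subspace

The argument is of the monotone likelihood ratio type [18]. It holds for any initial filling that is a nonincreasing function of $r$ and is at most one.

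Let $b_j$ be the projection of $n_j/r$ onto the subspace, and let $y=1/\max_j|b_j|$. Whether a cycle sweeps a state depends only on a label $z$, where $z=y$ for $V_1$ and $z=(b_1,\dots,b_m)$ for $V_3$.

Equation (1) therefore defines $\phi_N(r,z)$ for all $r\in(0,1)$. At fixed $z$ it is nonincreasing in $r$. This follows by induction, because $1-\phi_N$ is the product of the nonnegative, nondecreasing factors $1-\chi_N\phi_{N-1}$ and $e^{-\kappa\Delta_N}$.

Next we find the distribution of $r$ under $Q$ at fixed $z$. It is supported on $r<\min(1,y)$.

- For $V_3$, each $b_j$ is uniform in a ball of radius $1/r$. The conditional density is proportional to $q(r)\,r^{3m}$.
- For $V_1$, $y=r/U$, and $U$ has density $(F_{\rm R}^m)'$. The conditional density is proportional to $q(r)\,r^m(3-r^2/y^2)^{m-1}(1-r^2/y^2)$.

In both cases the density depends on $z$ only through $y$. For $y'>y$, the ratio of the density at $y'$ to that at $y$ is nondecreasing in $r$. The conditional mean $\psi(y)$ of $r^2$ is therefore nondecreasing.

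Let $D$ stand for R or 3, and put $\lambda=\psi(\gamma_D)$. The threshold state occupies the set $\{y>\gamma_D\}$, which has $Q$-measure one. Then

$$
\begin{aligned}
-E_N-\lambda&=\int(r^2-\lambda)\,\phi_N(r,z)\,dQ\\
&\le\int(r^2-\lambda)\,\phi_N(\sqrt\lambda,z)\,dQ
=\int[\psi(y)-\lambda]\,\phi_N(\sqrt\lambda,z)\,dQ\\
&\le\int_{y>\gamma_D}[\psi(y)-\lambda]\,dQ=-E_D-\lambda .
\end{aligned}
$$

The first inequality uses the monotonicity of $\phi_N$ in $r$. The second uses $0\le\phi_N\le1$ and the monotonicity of $\psi$. This proves (6).

## Appendix D: Rate of approach to the floor

On the unit sphere in five dimensions, the cap $\{1-n\cdot e\le t\}$ has chordal radius $\sqrt{2t}$ and measure $(3t^2-t^3)/4$, for $t\le2$. Multiplying $t$ by $\mu\ge1$ multiplies the measure by at most $\mu^2$.

### 1. Lower bound

We first show that a polytope with few vertices cannot be too round. The scale $P^{-1/2}$ is the classical one for polytope approximation in five dimensions [19].

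Let $H(n)=\max_{i\le P}|v_i\cdot n|$ for arbitrary vectors $v_i$, and set $\delta=1/(10\sqrt P)$. The set $\{H\ge1-\delta\}$ is the union of the caps $\{\pm v_i\cdot n\ge1-\delta\}$.

If $|v_i|\le1+3\delta$, the cap has $t\le4\delta$. All such caps together have measure at most $24P\delta^2<1/4$.

If $|v_i|>1+3\delta$, the cap contains the cap $\{\pm v_i\cdot n>1+\delta\}$, whose $t$ is at least half as large. By the Vitali covering lemma, a disjoint subfamily of the outer caps covers all of them once its radii are tripled. Tripling costs a factor of at most 81 in measure, and passing to the inner caps a factor of at most 4. Hence

$$
\mathrm{Prob}(H\ge1-\delta)\le\tfrac14+324\,\mathrm{Prob}(H>1+\delta).
$$

It follows that either $\mathrm{Prob}(H>1+\delta)\ge1/1296$ or $\mathrm{Prob}(H<1-\delta)\ge1/2$.

Now fix $N$, and call cycle $j\le N$ *recent* if $S_N-S_{j-1}\le1$. Let $\gamma_5v_i$ be the largest recent strain along direction $i$, with $v_i=0$ if there is none. A state is swept by a recent cycle exactly when $r\le h\equiv\gamma_5\max_jH(n_j)$.

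By Eq. (2), $1-\phi_N\ge e^{-1}$ for $r\le h$, and $\phi_N\ge1-e^{-\kappa_-}$ for $r>h$. Equation (7) then gives

$$
E_N-E_5\ge c\,\Big\langle\int_{\gamma_5}^h(r^2-\gamma_5^2)\,q\,dr\Big\rangle .
$$

With probability at least $\min(1/1296,\,2^{-m})$ we have $|h-\gamma_5|>\gamma_5\delta$, and the integral is then at least $c\delta^2$. This proves (10).

### 2. Upper bound

Take the Halton sequence in $[0,1]^4$ with bases 2, 3, 5 and 7. By the Chinese remainder theorem, any $L$ consecutive terms visit every cell of a grid with sides at most $7L^{-1/4}$. Spherical coordinates map the cube onto the sphere in a Lipschitz way. Any $L$ consecutive directions therefore come within $CL^{-1/4}$ of every unit vector.

Put $w=B\sqrt{\ln N/N}$, $\gamma=\gamma_5+w$ and $T=\lfloor N/4\rfloor$, with $N$ large. A state of depth $r=\gamma-d$, with $d>0$, is swept within any $L(d)\le C/d^2$ consecutive cycles. By Eq. (2), its filling obeys $\phi_n\le S_n-S_{n-L(d)}$ for $n\ge L(d)$.

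Average this over $a<n\le a+T$, with $a\ge T$. If $L(d)\le T$, each increment of $S$ is counted at most $L(d)$ times. If $L(d)>T$, then $\phi_n\le1<L(d)/T$. In both cases the average filling satisfies

$$
\bar\phi\le\min\{1,\,C\nu_a/d^2\},\qquad \nu_a=\frac{1+S_{a+T}-S_{a-T}}{T}. \tag{D1}
$$

*The deep states fill.* At every cycle the weight at $r<\gamma$ is at least $1-Q(r>\gamma)\ge cw$. By (D1), its average for $a=T$ is at most $C\sqrt{\nu_T}$. Hence $1+S_{2T}\ge cw^2T\ge cB^2\ln N$.

Choose $B$ so that $e^{-\kappa_-S_{2T}}\le1/N$. For $n\ge2T$, all states with $r>\gamma$ then have $1-\phi_n\le1/N$. The weight at $r<\gamma$ is consequently at most $C_1w$, for some constant $C_1$.

*The activity stays small.* Let $d_0=\Lambda w$ and $L_0=\lfloor\gamma^2/(3md_0^2)\rfloor$, with $\Lambda$ a constant. At any depth in $(\gamma-d_0,\gamma)$, one cycle sweeps a fraction of at most $\tfrac32m(d_0/\gamma)^2$ of the states. At least half of them are therefore untouched by any $L_0$ consecutive cycles.

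Suppose that $S$ grew by 1 or more during such a window, ending at $n\ge2T$. The untouched states would then have $\phi_n\ge1-e^{-\kappa_-}$, and would carry a weight of at least $c\Lambda w$. For large $\Lambda$ this exceeds $C_1w$, a contradiction. Hence $S_{4T}-S_{2T}\le2T/L_0+1$, and $\nu_{3T}\le Cw^2$.

*The energy.* Average Eq. (7) over $3T<n\le4T$. Depths $r>\gamma$ contribute at most $C/N$, and depths between $\gamma_5$ and $\gamma$ at most $Cw^2$. For $r<\gamma_5$ we use $\gamma_5^2-r^2\le2d$ and (D1), which bound the contribution by

$$
C\int_0^1x\,\min\{1,Cw^2/x^2\}\,dx\le Cw^2\ln(1/w).
$$

The total is at most $C(\ln N)^2/N$, which proves (11).

## Appendix E: Variants of the model

### 1. Reversible plasticity

Give each block internal variables, such as hysteron states, that are reset at solidification independently of $s$. Let them follow any rule driven by the histories of $n_j\cdot\epsilon/r$, and let this rule decide when strain fluidizes the block. Internal switches carry no noise or stroboscopic energy. We make two assumptions:

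- Strain never fluidizes a block that has stayed within $|n_j\cdot\epsilon|<r$.
- If $r<\gamma$, some finite sequence of straight cycles of amplitude $\gamma$, and all nearby sequences, fluidize the block from any internal state.

A periodic protocol may miss these sequences, so the ordering can now matter. The filling is

$$
\phi=\kappa e^{-\kappa S}\xi_0+\int_0^S\kappa e^{-\kappa a}\,\xi(a)\,da,
$$

where $\xi_0$ and $\xi(a)$ lie in $[0,1]$. They are the probabilities that an initial block, and a block formed at clock time $S-a$, have survived the strain.

We still have $\phi\le1$, so $E_5$ is still a floor. Random isotropic driving almost surely contains the fluidizing sequences infinitely often. Appendix A then applies, and the floor is attained at amplitude $\gamma_5$.

For a history in $V_3$, the survival probabilities depend on $s$ only through the label $z$ of Appendix C. Take two depths $r_1<\gamma_5<r_2$ with the same $z$. Using $\kappa e^{-\kappa a}\ge\kappa_-e^{-a}$,

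$$
\phi(r_1,z)+1-\phi(r_2,z)\ge\kappa_-(1-e^{-S})+(1-\kappa_+)e^{-S}\ge\min(\kappa_-,\,1-\kappa_+).
$$

Integrate this over all $z$ with $|b_j|<1$, and over $r_1$ and $r_2$ in fixed closed subintervals of $(0,\gamma_5)$ and $(\gamma_5,1)$. There the density of $Q$ and the weights in (7) are bounded below. Hence $E_N-E_5\ge c>0$ for every three-plane history.

### 2. Diffusive noise

In Ref. [10] a stable block survives for the time needed to diffuse across its strain margin. Here this time is $(r-h)^2/2\mathcal D$. Take $\mathcal D=\alpha Y$, with $Y$ the event rate, as in Ref. [9], and assume $2\alpha<\int r^2g\,dr$ so that a yield point exists.

The stationary density is $Yg$ times the lifetime. In the limit $Y\to0$, the threshold density of depths is therefore

$$
\frac{g(r)\,W(r)^2}{2\alpha},\qquad W(r)=\big\langle(r-h)_+^2\big\rangle^{1/2},
$$

and its normalization fixes the yield amplitude. For the isotropic protocol, $W=(r-\gamma_{\rm iso})_+$.

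By Minkowski's inequality, any other $W$ has slope at most one. Thus $W-(r-\gamma_{\rm iso})_+$ is nonnegative below $\gamma_{\rm iso}$ and nonincreasing above it. It changes sign at most once, from positive to negative, and vanishes identically only if $h=\gamma_{\rm iso}$ almost surely. Both densities are normalized, so the isotropic threshold energy is strictly lower than that of any protocol with nonconstant $h$, including R and RBG.
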